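\documentclass[prd,a4paper,preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\nn}{\nonumber}
\newcommand{\ovl}{\overline}
\newcommand{\open}{\sphericalangle}
\newcommand{\spa}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\left[#1\right]_{\rm av}}
\newcommand{\qs}{q\hspace{-0.45em}/}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Azimuthal correlations of two hadron pairs in electron-positron
annihilation\\ beyond the parton model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider electron-positron annihilation into two low-mass hadron pairs in
opposite jets, including gluon radiation. The $\cos 2(\phi_R-\phi_{\ovl R})$
asymmetry, once proposed as a measure of longitudinal jet handedness, is known
to vanish in the parton model. We show that it does not vanish in QCD. At
leading power it starts at order $\alpha_s^2$ and is generated by two linearly
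polarized gluons. We obtain its coefficient function in closed form, for any
cut on the acollinearity of the pairs. It contains a contact term, which
survives a tight cut.

We also give the fully differential cross section at order $\alpha_s$, and the
Artru-Collins asymmetry at next-to-leading order with its exact dependence on
thrust and acollinearity cuts. The $Q_T^2$-weighted handedness asymmetry turns
out to have a chiral-odd background of order $\alpha_sQ^2$. We show how to
subtract it, and construct Bessel-weighted asymmetries that isolate handedness
at leading power to all orders.
\end{abstract}

\maketitle

\section{\label{sec:intro} Introduction}

The orientation of two hadrons inside a jet carries information on the spin of
the parton that started it. For transversely polarized quarks the analyzing
power is the interference fragmentation function (IFF) $H_1^\open$, which gives
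access to transversity in collinear factorization~\cite{CHL,JJT,BBJR}. For
longitudinally polarized quarks it is the function $G_1^\perp$~\cite{BBJR}, a
relative of jet handedness~\cite{EMT}. Such polarimeters need to be calibrated,
and the natural reaction for this is
$e^+e^-\to(h_1h_2)(\bar h_1\bar h_2)X$~\cite{AC}.

Boer, Jakob and Radici~\cite{BJR} worked out this reaction at order
$\alpha_s^0$ and singled out two moments in the azimuthal angles
$\phi_R,\phi_{\ovl R}$ of the pairs. One is the Artru-Collins asymmetry, which
BELLE has since measured~\cite{Belle11}. Its next-to-leading order (NLO)
coefficient without cuts was recently reported by Polano, Bacchetta and
Radici~\cite{PBR}, who disagree with an older calculation~\cite{CKML}. The
analogous transverse spin correlation with a thrust cut $T>1-\tau$ is known,
and resummed, at leading power in $\tau$~\cite{LLSW}.

The other moment is $\langle\cos2(\phi_R-\phi_{\ovl R})\rangle$, which
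Ref.~\cite{BJR} attributed to $G_1^\perp$. BELLE saw no signal~\cite{Belle15}.
Matevosyan {\it et al.}~\cite{Mat18} then corrected the parton model cross
section and found that this moment vanishes identically. A $Q_T^2$-weighted
asymmetry was proposed in its place~\cite{MKT}, where $Q_T$ is the transverse
momentum of the photon relative to the pairs. Both of these results hold at
order $\alpha_s^0$.

Our main result is the first nonvanishing term of the
$\cos2(\phi_R-\phi_{\ovl R})$ asymmetry in QCD at leading power. It is given in
Eqs.~(\ref{eq:main}) and (\ref{eq:K12}) for an arbitrary cut $Q_T<Q_c$. If
$Q_c$ is large on the hadronic scale but small compared to the collision energy
$Q$, it reduces to
\begin{equation}
\frac{\langle\cos2(\phi_R-\phi_{\ovl R})\rangle}{\langle1\rangle}
=\left(\frac{C_F\alpha_s}{2\pi}\right)^{2}
\frac{\sum_{a,\ovl a}e_a^2\;h(z)\,\ovl h(\ovl z)}
{\sum_{a,\ovl a}e_a^2\,D^a(z)\,\ovl D{}^a(\ovl z)}\,,\qquad
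h(z)=\int_z^1\frac{dx}{x}\,\frac{1-x}{x}\,H^g\!\left(\frac zx\right).
\label{eq:intro}
\end{equation}
Here $D^a$ is the unpolarized two-hadron fragmentation function and $H^g$ is
the IFF of a linearly polarized gluon (see Sec.~\ref{sec:cross}). The
right-hand side is not suppressed by a power of $Q_c/Q$ or of a hadron mass.

The function $H^g$ was introduced for proton-proton collisions in
Ref.~\cite{BR04}, and its vector meson analog in Ref.~\cite{SST}. It was
recently pointed out that it produces the same modulation in
$\chi_{b0}\to gg$ decays~\cite{He}; see also Refs.~\cite{GLY,YYSW} for related
energy correlators. In those cases the gluons take part in the Born process.
In the continuum they do not, and a four-parton final state has to be
integrated over. The mechanism behind Eq.~(\ref{eq:intro}) resembles the double
helicity-flip term found by Catani and Grazzini in gluon fusion~\cite{CG}. To
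our knowledge it has not been noticed for the present reaction.

The same amplitudes yield two further results. First, we obtain the
Artru-Collins asymmetry at NLO with the cuts kept exactly. This extends the
order $\alpha_s$ results of Refs.~\cite{PBR,LLSW}; we agree with the latter and
differ from the former by a finite term. Second, we find that the asymmetry of
Ref.~\cite{MKT} is not a pure measure of $G_1^\perp$ once a gluon is radiated,
and we give weights that repair this.

Throughout, we take massless quarks, one-photon exchange and unpolarized beams.
We use the standard leading-power factorization theorems~\cite{Collins}, with a
low-mass pair in place of a hadron~\cite{CHL,RRCR}, and do not rederive them.

In Sec.~\ref{sec:kin} we define the angles for pairs that are not exactly back
to back. Section~\ref{sec:cross} contains the amplitudes and the cross section
at order $\alpha_s$. The Artru-Collins asymmetry is treated in
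Sec.~\ref{sec:AC}, the $\cos2(\phi_R-\phi_{\ovl R})$ asymmetry in
Sec.~\ref{sec:gg}, and jet handedness in Sec.~\ref{sec:hand}.
Section~\ref{sec:end} summarizes.

\section{\label{sec:kin} Kinematics}

We follow the notation of Ref.~\cite{BJR}. The photon has momentum $q$, with
$q^2=Q^2$. The first pair has total momentum $P_h=P_1+P_2$, relative momentum
$R=(P_1-P_2)/2$, mass $M_h\ll Q$ and energy fraction $z=2P_h\cdot q/Q^2$, of
which $h_1$ takes the share $\xi$. Overlined symbols refer to the second pair.
The part of $q$ orthogonal to $P_h$ and $\ovl P_h$ is $q_T$, and
$Q_T^2=-q_T^2$.

In the center-of-mass frame we choose axes such that
\begin{equation}
\hat{\bm P}_h=(0,0,1)\,,\qquad
\hat{\ovl{\bm P}}_h=-(\sin\chi,0,\cos\chi)\,,\qquad
\hat{\bm l}=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)\,,
\end{equation}
where $\hat{\bm l}$ is the beam direction. From
$Q^2+Q_T^2=2(q\cdot P_h)(q\cdot\ovl P_h)/(P_h\cdot\ovl P_h)$ one finds
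\begin{equation}
\rho\equiv Q_T/Q=\tan(\chi/2)\,.
\end{equation}
We do not assume that $\rho$ is small. With $y=(1+\cos\theta)/2$, the usual
lepton factors are $A(y)=(1+\cos^2\theta)/4$ and $B(y)=\sin^2\theta/4$.

To a direction $(\sin\vartheta,0,\cos\vartheta)$ in the hadron plane we attach
the transverse vectors
\begin{equation}
\bm e(\vartheta)=(\cos\vartheta,0,-\sin\vartheta)\,,\qquad
\bm E(\vartheta)=\bm e(\vartheta)+i\hat{\bm y}\,.
\end{equation}
Let $\bm R_T$ be the part of $\bm R$ orthogonal to $\bm P_h$, and
$\ovl{\bm R}_T$ the part of $\ovl{\bm R}$ orthogonal to $\ovl{\bm P}_h$. We
write
\begin{equation}
\hat{\bm R}_T=\cos\psi\;\bm e(0)+\sin\psi\;\hat{\bm y}\,,\qquad
\hat{\ovl{\bm R}}_T=\cos\ovl\psi\;\bm e(\chi)+\sin\ovl\psi\;\hat{\bm y}\,.
\label{eq:angles}
\end{equation}
If $\bm q_T$ has azimuth $\phi_q$ in the laboratory, then
$\psi=\phi_R-\phi_q$, $\ovl\psi=\phi_{\ovl R}-\phi_q$ and
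$\phi=\phi^l-\phi_q$. With $\psi_\pm=\psi\pm\ovl\psi$ we thus have
\begin{equation}
\phi_R-\phi_{\ovl R}=\psi_-\,,\qquad
\phi_R+\phi_{\ovl R}-2\phi^l=\psi_+-2\phi\,.
\end{equation}
For $\rho\to0$ these are the angles of Refs.~\cite{BJR,Mat18}. It matters that
each $\bm R_T$ is orthogonal to its own pair momentum. Projecting $\bm R$ itself
orthogonally to another axis adds a piece $(\xi-\frac12)\bm P_{h\perp}$, which
can be of order $Q$. Our formulae do not cover angles defined in that way.

The partons that fragment into the two pairs have energy fractions $x\ge z$ and
$\ovl x\ge\ovl z$. We abbreviate
\begin{equation}
u=1-x\,,\qquad v=1-\ovl x\,,\qquad w=x+\ovl x-1\,.
\end{equation}
These two partons have invariant mass squared $x\ovl xQ^2/(1+\rho^2)$. The mass
$m_X$ of all remaining partons therefore obeys
\begin{equation}
m_X^2=Q^2\,\frac{uv-w\rho^2}{1+\rho^2}\,,\qquad
m_X^2+Q_T^2=Q^2\,\frac{(u+\rho^2)(v+\rho^2)}{1+\rho^2}\,.
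\label{eq:mX}
\end{equation}
For three partons $m_X=0$, so that $w>0$ and $\rho^2=uv/w$.

For a weight $W$ and a product $\Theta$ of cuts we define
\begin{equation}
\langle W\rangle=\int d\bm q_T\,d\phi_R\,d\phi_{\ovl R}\;\Theta\,W\,
\frac{d\sigma}{d\Omega\,dz\,d\xi\,dM_h^2\,d\ovl z\,d\ovl\xi\,d\ovl M{}_h^2\,
d\bm q_T\,d\phi_R\,d\phi_{\ovl R}}\,,
\end{equation}
with $d\Omega=2\,dy\,d\phi^l$. The variables $\xi,M_h,\ovl\xi,\ovl M_h$ enter
only through the fragmentation functions. We suppress them, and they may be
integrated over any range.

\section{\label{sec:cross} Cross section}

\subsection{The hadronic tensor}

In collinear factorization the hadronic tensor is the partonic one, taken as a
matrix in the helicities of the two fragmenting partons, convoluted with one
fragmentation matrix per pair. Partonic amplitudes enter as
${\cal M}_\lambda{\cal M}^*_{\lambda'}\Delta_{\lambda\lambda'}$. Parity and
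rotational invariance give
\begin{equation}
\Delta_{++}=\Delta_{--}=D\,,\qquad
\Delta^a_{+-}=\omega_a\,e^{i\psi_i}H^a\,,\qquad
\Delta^g_{+-}=e^{2i\psi_i}H^g\,,\qquad \Delta_{-+}=\Delta_{+-}^*\,.
\label{eq:Delta}
\end{equation}
Here $\psi_i$ is the azimuth of the pair around its parent $i$, measured from
$\bm e(\vartheta_i)$ towards $\hat{\bm y}$. For the first pair
$(\vartheta_i,\psi_i)=(0,\psi)$, and for the second
$(\vartheta_i,\psi_i)=(\chi+\pi,\pi-\ovl\psi)$.

The functions are normalized as numbers of pairs per
$dz\,d\xi\,dM_h^2\,d\psi_i/2\pi$. In the customary notation $D=D_1$,
$H^a=|\bm R_T|H_1^{\open a}/M_h$ and $H^g=\bm R_T^2H_1^{\open g}/M_h^2$. Gluon
amplitudes ${\cal M}_\pm$ are contracted with
$(\bm e\mp i\hat{\bm y})/\sqrt2$. A gluon polarized along, or orthogonally to,
$\bm R_T$ then fragments with $D^g\pm H^g$, so $|H^g|\le D^g$.

The constant phases $\omega_a$ depend on spinor conventions. We fix their
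product by the Born result~\cite{Mat18}
\begin{equation}
\langle1\rangle=\sigma_0A(y)\sum_{a,\ovl a}e_a^2D^a\ovl D{}^a,\qquad
\langle e^{i(\psi_+-2\phi)}\rangle=
\frac{\sigma_0}{2}B(y)\sum_{a,\ovl a}e_a^2H^a\ovl H{}^a,\qquad
\sigma_0=\frac{3\alpha^2}{Q^2}\,,
\label{eq:Born}
\end{equation}
where an overlined function with label $a$ belongs to the antiparticle of $a$.
Beyond this order we need
\begin{equation}
a_F=\frac{C_F\alpha_s}{2\pi}\,,\qquad
{\cal C}\big[K\,f\,\ovl f\,\big]=\int_z^1\frac{dx}{x}
\int_{\ovl z}^1\frac{d\ovl x}{\ovl x}\;K(x,\ovl x)\,
f\Big(\frac zx\Big)\,\ovl f\Big(\frac{\ovl z}{\ovl x}\Big)\,.
\end{equation}

Only tree amplitudes in which all gluons have equal helicity will be required.
They are known for any number $n$ of gluons~\cite{BG}. Label the quark by 1, the
antiquark by 2 and the gluons by $3,\dots,n+2$, and use spinor products with
$|\spa{ij}|^2=s_{ij}=2p_i\cdot p_j$. For positive-helicity gluons and quark
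helicity $\pm$, the coefficient of $g^nT^{c_3}\cdots T^{c_{n+2}}$ in the matrix
element of the current is
\begin{equation}
J^\mu_{+}=-\frac{(-\sqrt2)^n\,V_2^\mu}{\spa{13}\spa{34}\cdots\spa{n{+}2,2}}\,,
\qquad
J^\mu_{-}=\frac{(-\sqrt2)^n\,V_1^\mu}{\spa{13}\spa{34}\cdots\spa{n{+}2,2}}\,,
\qquad V_i^\mu=\langle i|\qs\gamma^\mu|i\rangle\,,
\label{eq:MHV}
\end{equation}
with ${\rm Tr}\,T^cT^d=\delta^{cd}/2$. Reversing all helicities conjugates
these expressions.

In the center-of-mass frame $V_i^0=0$. If $|i\rangle$ has components
$(a_i,b_i)$ along the spinors of the directions $\pm\hat{\bm z}$, then, up to a
common sign,
\begin{equation}
\bm V_i=Q\,\big(a_i^2-b_i^2,\;i(a_i^2+b_i^2),\;-2a_ib_i\big)\,,\qquad
\bm V_1\cdot\bm V_2=-2Q^2\spa{12}^2\,.
\label{eq:V}
\end{equation}
For momenta in the hadron plane we take real spinors,
$(a_i,b_i)=\sqrt{x_iQ}\,(\cos\frac{\vartheta_i}2,\sin\frac{\vartheta_i}2)$,
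where $x_i=2p_i\cdot q/Q^2$. Then $\bm V_i=x_iQ^2\bm E_i$ with
$\bm E_i=\bm E(\vartheta_i)$. The gluon polarization vectors implicit in
Eq.~(\ref{eq:MHV}) are then those used in Eq.~(\ref{eq:Delta}), up to a sign
that cancels.

\subsection{The fully differential cross section at order $\alpha_s$}

For $n=1$ all partons lie in the hadron plane. The denominator in
Eq.~(\ref{eq:MHV}) is real, with square $Q^4(1-x_1)(1-x_2)$. Apart from a
common factor, the helicity-diagonal products sum to
$2(V_1V_1^*+V_2V_2^*)$. Flipping the quark and antiquark helicities gives
$-2V_1^*V_2$, and flipping the gluon helicity gives $-2V_1V_2$. We contract
with the lepton tensor,
$L(\bm a,\bm b)=\frac14[\bm a\cdot\bm b-(\bm a\cdot\hat{\bm l})
(\bm b\cdot\hat{\bm l})]$, and with Eq.~(\ref{eq:Delta}). This leaves three
structures,
\begin{align}
U&=\frac{x_1^2L(\bm E_1,\bm E_1^*)+x_2^2L(\bm E_2,\bm E_2^*)}
{(1-x_1)(1-x_2)}\,,\nn\\
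T_q&=-\frac{2x_1x_2\,{\rm Re}\big[e^{i(\psi_1-\psi_2)}L(\bm E_1^*,\bm E_2)\big]}
{(1-x_1)(1-x_2)}\,,\qquad
T_g=-\frac{2x_1x_2\,{\rm Re}\big[e^{2i\psi_3}L(\bm E_1,\bm E_2)\big]}
{(1-x_1)(1-x_2)}\,.
\label{eq:UT}
\end{align}
For $Q_T\gg M_h,\ovl M_h$ and any weight $W$, the cross section is
\begin{align}
\langle W\rangle=\sigma_0\,a_F\sum_{a,\ovl a}e_a^2
\int\frac{d\psi\,d\ovl\psi\,d\phi}{(2\pi)^3}\;{\cal C}\Big[\Theta\,W\Big\{
&U D^a\ovl D{}^a+T_qH^a\ovl H{}^a\nn\\
&+(UD^g+T_gH^g)\,\ovl D{}^a+D^a\,(U\ovl D{}^g+T_g\ovl H{}^g)\Big\}\Big].
\label{eq:full}
\end{align}
In each term the two fragmenting partons have fractions $x,\ovl x$, and
$\Theta$ includes $\theta(w)$. Averaged over $\hat{\bm l}$, the ratio of $T_g$
to $U$ is $2(1-x_3)\cos2\psi_3/(x_1^2+x_2^2)$. This is the known linear
polarization of the gluon in three-jet events~\cite{OOO}.

To make $T_q$ explicit we use $\bm E(0)\cdot\bm E(\chi)=\cos\chi-1$,
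$\bm E(\chi+\pi)=-\bm E(\chi)^*$ and
\begin{equation}
\hat{\bm l}\cdot\bm E(\vartheta)=\sin\theta\Big(\cos^2\!\frac\vartheta2\,
e^{i\phi}-\sin^2\!\frac\vartheta2\,e^{-i\phi}\Big)-\cos\theta\sin\vartheta\,.
\label{eq:lE}
\end{equation}
Since $x\ovl x\cos^2(\chi/2)=w$, we obtain
\begin{equation}
T_q=\frac{2w}{uv}\Big[B(y)\cos(\psi_+-2\phi)
-\frac\rho4\sin2\theta\,\cos(\psi_+-\phi)+\rho^2A(y)\cos\psi_+\Big].
\label{eq:Tq}
\end{equation}
In the soft limit $T_q/U\to(B/A)\cos(\psi_+-2\phi)$. This matches
Eq.~(\ref{eq:Born}), and is how the constant phase in Eq.~(\ref{eq:UT}) was
fixed.

We shall need two properties of $T_g$ when the gluon produces the first pair.
If the gluon is collinear to the quark ($v\to0$), then
$\bm E_2\to-\bm E_1^*$ and
\begin{equation}
T_g\;d\ovl x\;\to\;A(y)\,\frac{2(1-x)}{x}\,\cos2\psi\;\frac{dQ_T^2}{Q_T^2}\,.
\label{eq:tail}
\end{equation}
At general angles $\sin^2(\vartheta_i/2)=s_{i3}/(x_ixQ^2)$ for $i=1,2$. By
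Eq.~(\ref{eq:lE}), the coefficient of $\cos2(\psi-\phi)$ in $T_g$ is then
$2B(y)/x^2$, so that
\begin{equation}
\langle\cos2(\phi_R-\phi^l)\rangle=\sigma_0\,a_FB(y)\sum_{a,\ovl a}e_a^2\;
{\cal C}\Big[\frac{\Theta}{x^2}\,H^g\,\ovl D{}^a\Big].
\label{eq:single}
\end{equation}
This moment is of the type discussed for vector mesons in Ref.~\cite{SST}. It
is linear in $H^g$.

\section{\label{sec:AC} The Artru-Collins azimuthal asymmetry at
next-to-leading order}

We consider the ratio
\begin{equation}
A_{\rm AC}=\frac{\langle\cos(\phi_R+\phi_{\ovl R}-2\phi^l)\rangle}
{\langle1\rangle}\,.
\end{equation}
The cut $\Theta(x,\ovl x)$ may be any function that equals one near the two-jet
configurations and keeps the pairs out of the same jet. For three partons the
thrust is the largest $x_i$, and that parton is alone in its hemisphere.
Requiring $T>1-\tau$, pairs in opposite hemispheres and $\rho<\rho_c$ thus
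gives
\begin{equation}
\Theta=\theta\big(\min(\tau,w)-\min(u,v)\big)\;\theta(\rho_c^2\,w-uv)\,.
\label{eq:cuts}
\end{equation}
At this order the thrust and opening-angle cuts of Ref.~\cite{Belle11}
correspond to $\tau=0.2$ and $\cos\chi>0.8$, that is $\rho_c=1/3$.

We start with the numerator. Only the first term of Eq.~(\ref{eq:Tq})
contributes. In $4-2\eps$ dimensions the real and virtual corrections,
relative to the Born term, are
\begin{equation}
a_Fc_\eps\,(uvw)^{-\eps}\,\frac{N(u,v;\eps)\,\Theta}{uv}\,,\qquad
a_Fc_\eps\Big(-\frac2{\eps^2}-\frac3\eps-8+\pi^2\Big)\delta(u)\delta(v)\,,
\label{eq:RV}
\end{equation}
where $c_\eps=(4\pi\mu^2/Q^2)^\eps/\Gamma(1-\eps)$ and $N(u,v;0)=2w$. The
virtual term is the quark form factor~\cite{AEMP}, which does not depend on
spin.

The $\eps$ dependence of $N$ matters only on the edges $u=0$ and $v=0$. There
it is fixed by the splitting kernel, $N(u,0;\eps)=uP(x;\eps)$. In
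$d_T=2-2\eps$ Euclidean transverse dimensions, the vertex for $q\to qg$ with
gluon polarization $j$ and relative transverse momentum along $\hat{\bm k}$ is
proportional to
$\Gamma^j=\frac{1+x}{1-x}\hat k^j+\frac12[\gamma^j,\gamma^m]\hat k^m$. After
averaging over $\hat{\bm k}$,
\begin{equation}
\Gamma^j\Gamma^{j\dagger}=\frac{(1+x)^2}{(1-x)^2}+d_T-1\,,\qquad
\Gamma^j\gamma^i\Gamma^{j\dagger}=
\Big[\frac{(1+x)^2}{(1-x)^2}+\frac{(d_T-1)(d_T-4)}{d_T}\Big]\gamma^i\,.
\end{equation}
Multiplication by $(1-x)/2$ gives the unpolarized and transversity kernels,
\begin{equation}
P_U=\frac{1+x^2}{1-x}-\eps\,(1-x)\,,\qquad
P_T=\frac{2x}{1-x}+\frac{\eps^2}{1-\eps}\,(1-x)\,.
\label{eq:kernels}
\end{equation}
As is known~\cite{Vog}, $P_T$ has no term linear in $\eps$.

We now insert $u^{-1-\eps}=-\delta(u)/\eps+1/u_+-\eps(\ln u/u)_++\dots$ in
Eq.~(\ref{eq:RV}), and likewise for $v$, with distributions defined on $[0,1]$.
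The double poles cancel. The single poles are
$-(a_Fc_\eps/\eps)\,\delta(v)\,[2x/u_++\frac32\delta(u)]$ and its mirror
image, and are removed by $\ovl{\rm MS}$ subtraction. What remains is
\begin{align}
C_T&=\big[1+a_F(\pi^2-8)\big]\delta(u)\delta(v)
+a_F\Big[\delta(v)f(x)+\delta(u)f(\ovl x)+\frac{2w\,\Theta}{u_+v_+}\Big],\nn\\
f(x)&=\Big[\frac{2x}{u_+}+\frac32\delta(u)\Big]\ln\frac{Q^2}{\mu^2}
+2x\Big[\Big(\frac{\ln u}{u}\Big)_{\!+}+\frac{\ln x}{u}\Big].
\label{eq:CT}
\end{align}

For the denominator we average $U$ over $\phi$. This turns
$L(\bm E_i,\bm E_i^*)$ into $A+\frac12(2B-A)\sin^2\vartheta_i$. For a parton
other than the one along $\hat{\bm z}$,
$x_i^2\sin^2\vartheta_i=4(1-x_1)(1-x_2)(1-x_3)/x^2$, so the terms with $2B-A$
are finite. The terms with $A$ are treated as above. In the $q\bar q$ channel
we use $x^2+\ovl x^2=2w+u^2+v^2$ and $P_U(x)$, and in the gluon channel
$P_U(1-x)$. We find
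\begin{align}
C_U&=C_T+a_F\Big\{\delta(v)\,u\Big[\ln\frac{xuQ^2}{\mu^2}+1\Big]
+\frac{u\,\Theta}{v_+}+(x\leftrightarrow\ovl x)\Big\},\nn\\
C_g(x,\ovl x)&=a_F\Big\{\delta(v)\Big[\frac{1+u^2}{x}\ln\frac{xuQ^2}{\mu^2}
+x\Big]+\frac{\ovl x^2+(u+v)^2}{w\;v_+}\,\Theta\Big\},
\end{align}
where exchanges of $x$ and $\ovl x$ do not act on $\Theta$. These are the
coefficient functions of Ref.~\cite{AEMP} with the cut inserted. Hence
\begin{align}
\langle1\rangle=\sigma_0\sum_{a,\ovl a}e_a^2\Big\{&A(y)\,
{\cal C}\Big[C_UD^a\ovl D{}^a+C_g(x,\ovl x)D^g\ovl D{}^a
+C_g(\ovl x,x)D^a\ovl D{}^g\Big]\nn\\
&+a_F\big[2B(y)-A(y)\big]\,{\cal C}\Big[\frac{2\Theta}{x^2}
\big(wD^a\ovl D{}^a+2uD^g\ovl D{}^a+vD^a\ovl D{}^g\big)\Big]\Big\},
\label{eq:den}
\end{align}
and the asymmetry at NLO is
\begin{equation}
A_{\rm AC}=\frac{\sigma_0\,B(y)}{2\,\langle1\rangle}\sum_{a,\ovl a}e_a^2\;
{\cal C}\big[C_T\,H^a\ovl H{}^a\big].
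\label{eq:AC}
\end{equation}

Two limits can be compared with earlier work. For $\tau\to0$ and $x<1$, the
coefficient of $\delta(v)$ in $C_T$ becomes
$a_F(2x/u)\ln(xu\tau Q^2/\mu^2)$. This agrees with the transversity fragmenting
jet function in Eq.~(3.8) of Ref.~\cite{LLSW}.

For $\Theta=\theta(w)$, and in the variables $x$ and $w/x$, Eq.~(\ref{eq:CT})
reproduces Eq.~(8) of Ref.~\cite{PBR}, except that the latter has the extra
terms $a_F[u\,\delta(v)+v\,\delta(u)]$. Such terms arise from a piece
$-\eps(1-x)$ in the kernel, which by Eq.~(\ref{eq:kernels}) is present in $P_U$
but not in $P_T$. Keeping them amounts to a finite redefinition of $H^a$ away
from the $\ovl{\rm MS}$ scheme of Refs.~\cite{Vog,LLSW}.

\section{\label{sec:gg} The $\cos2(\phi_R-\phi_{\ovl R})$ azimuthal asymmetry}

We turn to the second asymmetry of Ref.~\cite{BJR},
\begin{equation}
A_2=\frac{\langle\cos2(\phi_R-\phi_{\ovl R})\rangle}{\langle1\rangle}\,,
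\qquad\Theta=\theta(Q_c-Q_T)\,,\qquad Q_c=\rho_c\,Q\gg M_h,\ovl M_h\,.
\end{equation}
No thrust cut is imposed here. The choice $\rho_c=1$, for instance, only
requires the pairs to be more than $90^\circ$ apart.

By Eq.~(\ref{eq:Delta}), a second harmonic in the azimuth of a pair can only
come from a gluon. To all orders, the leading-power numerator is therefore a
convolution of $H^g\ovl H{}^g$. The transition $\gamma^*\to gg$ is forbidden by
charge conjugation. The first contribution is thus of order $\alpha_s^2$ and
comes from the tree process $\gamma^*\to q\bar qgg$ alone.

Let gluon 3 produce the first pair and gluon 4 the second. Since
$\psi_3+\psi_4=\psi_-+\pi$, the weight selects
$H^g\ovl H{}^g\,{\rm Re}({\cal M}_{++}{\cal M}^*_{--})$. Both factors are given
by Eq.~(\ref{eq:MHV}), and their product depends only on the spinors
$|i\rangle$. This is what makes the integration over the quarks elementary.

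We introduce the cross ratio
\begin{equation}
\zeta=\frac{\spa{13}\spa{24}}{\spa{12}\spa{34}}\,,\qquad
1-\zeta=-\frac{\spa{14}\spa{23}}{\spa{12}\spa{34}}\,.
\end{equation}
The denominators of the two color orderings are $-\zeta\spa{12}\spa{34}^2$ and
$-(1-\zeta)\spa{12}\spa{34}^2$. The color sums are $N_cC_F^2$ for equal
orderings and $-C_F/2$ for opposite ones. Summing also over the quark helicity,
\begin{equation}
I^{jk}\equiv\sum{\cal M}^j_{++}{\cal M}^{k*}_{--}
=-4g^4N_cC_F\,\frac{V_1^jV_2^k+V_2^jV_1^k}{\spa{12}^2\spa{34}^4}\,F\,,\qquad
F=\frac{C_F}{\zeta^2}-\frac1{N_c\,\zeta}+(\zeta\to1-\zeta)\,.
\end{equation}
The gluons lie in the hadron plane, so $\spa{34}^4=s_{34}^2$. The phases of
$|1\rangle$ and $|2\rangle$ cancel.

The average over $\phi$ of the contraction with the lepton tensor is
proportional to $A\,I^{jj}+(2B-A)\,I^{zz}$. Equation~(\ref{eq:V}) gives
\begin{equation}
I^{jj}=16g^4N_cC_F\frac{Q^2}{s_{34}^2}\,F\,,\qquad
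I^{zz}=2\eta(1-\eta)\,I^{jj}\,,\qquad
\eta=\frac{-b_1a_2}{a_1b_2-a_2b_1}
=\frac{\spa{13}\spa{2\tilde3}}{\spa{12}\spa{3\tilde3}}\,,
\end{equation}
where $|\tilde3\rangle=\qs|3]$ is the spinor of the direction $-\hat{\bm z}$.

The Born trace is $4N_cQ^2$. The ratio of the four-body to the two-body phase
space is $s_{34}^2\,dx\,d\ovl x\,d\rho^2/(256\pi^4x\ovl x)$, times an average
$\av{\dots}$ over the quark direction in the $q\bar q$ rest frame. The symmetry
factor of the gluons cancels against their two assignments to the pairs.
Writing the flavor sum as $\frac12\sum_{a,\ovl a}$, we arrive at
\begin{align}
\langle\cos2\psi_-\rangle&=\sigma_0\,a_F^2\sum_{a,\ovl a}e_a^2\;
{\cal C}\Big[\frac{1}{x\ovl x}\int d\rho^2\,\Theta\,\theta(m_X^2)\,
\big\{A\,k_1+(2B-A)\,k_2\big\}H^g\ovl H{}^g\Big],\nn\\
k_1&=\av{\frac1{\zeta^2}-\frac1{N_cC_F\,\zeta}},\qquad
k_2=\av{2\eta(1-\eta)\Big(\frac1{\zeta^2}-\frac1{N_cC_F\,\zeta}\Big)}.
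\label{eq:k12def}
\end{align}
We have used that exchanging 1 and 2 sends $\zeta\to1-\zeta$ and
$\eta\to1-\eta$.

To perform the average, we take the polar axis along gluon 3 in the $q\bar q$
rest frame. Then $|3\rangle\propto(1,0)$,
$|1\rangle\propto(\sqrt{1-t},\sqrt t\,e^{i\varphi})$ and
$|2\rangle\propto(-\sqrt t,\sqrt{1-t}\,e^{i\varphi})$, with $t\in[0,1]$ and
$\varphi$ uniformly distributed. Also $|4\rangle\propto(\kappa,1)$, where
$\kappa$ is the cotangent of half the angle between the gluons in this frame.
With $p_X=p_1+p_2$,
\begin{equation}
1+\kappa^2=\frac{4(p_X\cdot p_3)(p_X\cdot p_4)}{m_X^2\,s_{34}}
=1+\frac{Q_T^2}{m_X^2}\,.
\end{equation}
The spinor $|\tilde3\rangle$ has one part from $p_X$, proportional to $(0,1)$,
and one from $p_4$, proportional to $(\kappa,1)$. Their weights are
$2p_X\cdot p_3$ and $s_{34}$. Thus $|\tilde3\rangle\propto(\lambda\kappa,1)$,
and
\begin{equation}
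\zeta=t+\kappa\,e^{i\varphi}\sqrt{t(1-t)}\,,\qquad
\eta=\lambda\zeta+(1-\lambda)\,t\,,\qquad
\lambda=\frac{s_{34}}{2q\cdot p_3}=\frac{\ovl x}{1+\rho^2}\,.
\label{eq:zeta}
\end{equation}
The cross ratio vanishes at $t=0$, where $p_1\parallel p_3$. It also vanishes
at $\varphi=\pi$, $t=t_0$, where $p_2\parallel p_4$. By Eq.~(\ref{eq:mX}),
\begin{equation}
t_0=\frac{\kappa^2}{1+\kappa^2}
=\frac{\rho^2(1+\rho^2)}{(u+\rho^2)(v+\rho^2)}\,.
\end{equation}
The $\varphi$ average of $1/\zeta$ is $\theta(t-t_0)/t$ by the residue theorem.
For any polynomial $p(t)$, therefore,
\begin{equation}
\av{\frac{p(t)}{\zeta}}=\int_{t_0}^1\frac{dt}{t}\,p(t)\,.
\label{eq:I1}
\end{equation}

The double pole is not absolutely integrable and needs more care. Near either
zero it behaves as $e^{\pm2i\phi_k}d^2\bm k/\bm k^2$, with $\bm k$ the relative
transverse momentum of the collinear partons. This is the splitting of
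Eq.~(\ref{eq:tail}), in which $k^jk^m$ is contracted with the traceless tensor
that multiplies $H^g$. Its angular average vanishes in any dimension. Hence
there is no collinear pole and no counterterm. In dimensional regularization
the regions $s_{13}<\delta$ and $s_{24}<\delta$ give nothing as $\delta\to0$,
and the integral is a principal value with circular excisions.

We must also allow for a term concentrated at $Q_T=0$, where the two zeros
merge. We therefore integrate over $\kappa^2$ first, combining $\kappa$ and
$\varphi$ into a complex variable $c$:
\begin{equation}
\int_{|c|<\kappa}\frac{d^2c}{\pi}\,
\frac1{\big(t+c\sqrt{t(1-t)}\big)^2}=\frac{\kappa^2}{t^2}\,\theta(t-t_0)\,.
\end{equation}
For $t>t_0$ the pole is outside the disc, and this is the mean value theorem.
For $t<t_0$ the pole $c_0$ is inside. The principal value is then proportional
to the derivative $\partial/\partial c_0$ of
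$\int_{|c|<\kappa}d^2c/[\pi(c_0-c)]=c_0^*$, which is zero. It follows that
\begin{equation}
\int_0^{\kappa^2}d\kappa'^{\,2}\av{\frac{p(t)}{\zeta^2}}
=\kappa^2\int_{t_0}^1\frac{dt}{t^2}\,p(t)\,.
\end{equation}
As $\kappa\to0$ the right-hand side tends to $p(0)$ rather than to zero.
Differentiating, we get
\begin{equation}
\av{\frac{p(t)}{\zeta^2}}=p(0)\,\delta(\kappa^2)
+\int_{t_0}^1\frac{dt}{t^2}\,\big[p(t)-p(t_0)\big]\,,
\label{eq:I2}
\end{equation}
where $\delta(\kappa^2)=uv\,\delta(\rho^2)$ has unit weight on $\kappa^2\ge0$.

Setting $p=1$ in Eqs.~(\ref{eq:I1}) and (\ref{eq:I2}) gives $k_1$. For $k_2$ we
put $\lambda'=1-\lambda$ and $s=1-t_0$, and expand
\begin{equation}
\eta(1-\eta)=\lambda't(1-\lambda't)+\lambda(1-2\lambda't)\,\zeta
-\lambda^2\zeta^2\,.
\end{equation}
With $\ell=-\ln t_0$ and $\Lambda=\lambda+\lambda's=u/(u+\rho^2)$, the same two
formulae yield
\begin{align}
\av{\frac{\eta(1-\eta)}{\zeta^2}}
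&=\lambda'(\ell-s)-\lambda'^2s^2+\lambda\ell-2\lambda\lambda's-\lambda^2
=\ell+\lambda-\Lambda-\Lambda^2\,,\nn\\
\av{\frac{\eta(1-\eta)}{\zeta}}
&=\lambda's-\tfrac12\lambda'^2s(2-s)+\lambda^2-\tfrac12\lambda^2
=\tfrac12\Lambda^2\,.
\end{align}
Using $2+1/(N_cC_F)=N_c/C_F$, the coefficients differential in $Q_T$ are
\begin{align}
k_1&=uv\,\delta(\rho^2)-\frac{\ell}{N_cC_F}\,,\qquad\qquad
\ell=\ln\frac{(u+\rho^2)(v+\rho^2)}{\rho^2(1+\rho^2)}\,,\nn\\
k_2&=2\ell+\frac{2\ovl x}{1+\rho^2}-\frac{2u}{u+\rho^2}
-\frac{N_c}{C_F}\,\frac{u^2}{(u+\rho^2)^2}\,.
\label{eq:k12}
\end{align}

The $\rho^2$ integral runs up to $r=\min(\rho_c^2,uv/w)$ if $w>0$, and up to
$r=\rho_c^2$ otherwise. We thus obtain the asymmetry at order $\alpha_s^2$,
\begin{equation}
A_2=a_F^2\;\frac{\sum_{a,\ovl a}e_a^2\;
{\cal C}\Big[\big\{A(y)\,K_1+[2B(y)-A(y)]\,K_2\big\}\,H^g\,\ovl H{}^g\Big]}
{A(y)\,\sum_{a,\ovl a}e_a^2\,D^a(z)\,\ovl D{}^a(\ovl z)}\,,
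\label{eq:main}
\end{equation}
where
\begin{align}
x\ovl x\,K_1&=uv-\frac{\cal L}{N_cC_F}\,,\nn\\
x\ovl x\,K_2&=2{\cal L}+2\ovl x\ln(1+r)-2u\ln\frac{u+r}{u}
-\frac{N_c}{C_F}\,\frac{ur}{u+r}\,,\nn\\
{\cal L}&=(u+r)\ln(u+r)+(v+r)\ln(v+r)-(1+r)\ln(1+r)
-r\ln r-u\ln u-v\ln v\,.
\label{eq:K12}
\end{align}
For small $\rho_c$ all terms except $uv$ are at most of order
$\rho_c^2\ln\rho_c^2$, and Eq.~(\ref{eq:intro}) follows. That limit is
nonnegative if the two pairs are of the same kind and in the same bin. Note
also that $2B-A$ integrates to zero over $y$. After this integration, everything
at $Q_T\neq0$ is suppressed by $1/N_c^2$ relative to the contact term.

The contact term can be checked by a different method, which also shows why the
parton model misses it. For $Q_T\ll Q$, transverse momentum dependent (TMD)
factorization~\cite{Collins} multiplies the spin structures of
Ref.~\cite{Mat18} by a hard factor ${\cal H}=1+{\cal O}(\alpha_s)$. Averaged
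over $\phi^l$, the Fourier transform of the cross section is
\begin{equation}
\int d\bm q_T\,e^{i\bm b\cdot\bm q_T}\frac{d\sigma}{d\bm q_T\cdots}
=\frac{\sigma_0\,A(y)\,{\cal H}}{(2\pi)^2}\sum_{a,\ovl a}e_a^2
\big({\cal D}^a\,\ovl{\cal D}{}^a-{\cal G}^a\,\ovl{\cal G}{}^a\big)\,.
\label{eq:TMD}
\end{equation}
Here ${\cal D}$ and ${\cal G}$ are the transforms of $D_1$ and of
$(\bm R_T\times\bm k_T)_z\,G_1^\perp/M_h^2$ with respect to the quark transverse
momentum $\bm k_T$. By parity, the first is even and the second odd in
$\phi_b-\phi_R$:
\begin{equation}
{\cal D}=\sum_{m\ge0}i^mD_{[m]}(b)\cos m(\phi_b-\phi_R)\,,\qquad
{\cal G}=\sum_{m\ge1}i^mG_{[m]}(b)\sin m(\phi_b-\phi_R)\,.
\label{eq:harm}
\end{equation}
The $\cos2\psi_-$ moment of the bracket in Eq.~(\ref{eq:TMD}) is
$\frac14(D_{[2]}\ovl D_{[2]}-G_{[2]}\ovl G_{[2]})$.

Integrating over $\bm q_T$ probes $b\to0$. If the $\bm k_T$ integrals converge
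absolutely, all harmonics with $m>0$ vanish in this limit. That is the zero of
Ref.~\cite{Mat18}. In QCD $G_{[2]}$ still vanishes, since there is no
leading-twist collinear function for it to match onto. But $D_1$ has the tail
of Eq.~(\ref{eq:tail}), which gives
\begin{equation}
D_{[2]}(b)=2a_F\,h(z)\int_0^\infty\frac{dk_T^2}{k_T^2}\,J_2(bk_T)
=2a_F\,h(z)\qquad(bM_h\ll1)\,.
\end{equation}
A term $\delta^2(\bm k_T)$ cannot contribute to this harmonic. The moment is
therefore $a_F^2\,h\,\ovl h$, independent of $b$. Its Fourier transform is the
first term of $k_1$, with the same sign and normalization.

The effect is small. For $\alpha_s=0.2$ one has $a_F^2\approx2\times10^{-3}$,
which is further multiplied by two factors of $h/D^a$. We therefore see no
conflict with Ref.~\cite{Belle15}, although that analysis uses different cuts.
At $B$-factory energies power corrections, which we have not calculated, may be
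comparable. Also, as a fixed-order result, Eq.~(\ref{eq:main}) requires
$a_F\ln^2\rho_c^2$ to be small. Within these limits it becomes a prediction as
soon as $H^g$ is known, either from Eq.~(\ref{eq:single}) or from
$\chi_{b0}$ decays~\cite{He}.

\section{\label{sec:hand} Weighted asymmetries for longitudinal jet handedness}

Since $A_2$ does not measure $G_1^\perp$, we examine the weight proposed for
that purpose in Ref.~\cite{MKT},
\begin{equation}
W_0=\frac{Q_T^2\,(3\sin\psi\sin\ovl\psi+\cos\psi\cos\ovl\psi)}{M_h\ovl M_h}
=\frac{Q_T^2\,(2\cos\psi_--\cos\psi_+)}{M_h\ovl M_h}\,.
\end{equation}
In the parton model
$|\langle W_0\rangle|=4\sigma_0A(y)|\sum e_a^2G^a\ovl G{}^a|$, where $G^a$ is a
dimensionless $\bm k_T^2$ moment of $G_1^{\perp a}$. However, $W_0$ also picks
up the last term of Eq.~(\ref{eq:Tq}), which adds
\begin{equation}
\delta\langle W_0\rangle=-\sigma_0\,A(y)\,\frac{a_FQ^2}{M_h\ovl M_h}
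\sum_{a,\ovl a}e_a^2\;{\cal C}\Big[\Theta\,\frac{uv}{w}\,H^a\ovl H{}^a\Big].
\label{eq:bkg}
\end{equation}
This chiral-odd background has the same $y$ dependence as the signal, and $H^a$
is known to be nonzero~\cite{Belle11}. At fixed angular cuts it outgrows the
signal by a factor $\alpha_sQ^2$.

Its size is easily found for moments weighted with $z\ovl z$ and integrated
over $z$ and $\ovl z$. The convolution then factorizes, and one needs only
\begin{equation}
\int dx\,d\ovl x\;x\ovl x\,\delta\Big(\rho^2-\frac{uv}{w}\Big)
=(1+\rho^2)\int_0^1du\,\frac{u^2(1-u)^2}{(u+\rho^2)^3}
=(1+\rho^2)\Big[(1+6\rho^2+6\rho^4)\ln\frac{1+\rho^2}{\rho^2}-3-6\rho^2\Big].
\end{equation}
Multiplying by $\rho^2$ and integrating over $\rho^2<1/9$ gives
$3.8\times10^{-3}$. For $Q=10.58$~GeV, $\alpha_s=0.2$ and
$M_h=\ovl M_h=0.77$~GeV, the background is then as large as a signal whose
moments obey $|G|\approx0.09\,|H|$.

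Equation~(\ref{eq:Tq}) also provides the remedy, because the ratio of its first
and last terms depends only on measured quantities. The replacement
\begin{equation}
\cos\psi_+\;\to\;\cos\psi_+-\frac{Q_T^2}{Q^2}\,\frac{A(y)}{B(y)}\,
\cos(\phi_R+\phi_{\ovl R}-2\phi^l)
\label{eq:sub}
\end{equation}
cancels the order $\alpha_s$ background at every $x$ and $\ovl x$. It works for
any $\Theta(x,\ovl x)$ and needs no knowledge of $H^a$.

A term of order $\alpha_s^2Q^2$ may remain. It is therefore safer to use
bounded weights. Bessel weighting was introduced in Ref.~\cite{BGMP}, and its
use here was suggested, but left open, in Ref.~\cite{MKT}. For $m,n\ge1$ we
define
\begin{align}
W_{mn}&=-\frac{4}{i^{m+n}}\int\frac{d\phi_b}{2\pi}\,e^{i\bm b\cdot\bm q_T}
\sin m(\phi_b-\phi_R)\,\sin n(\phi_b-\phi_{\ovl R})\nn\\
&=2J_{m+n}(bQ_T)\cos(m\psi+n\ovl\psi)
-2(-1)^nJ_{m-n}(bQ_T)\cos(m\psi-n\ovl\psi)\,.
\end{align}
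We take $bQ\gg1$, and for $\Theta$ a smooth function of $\rho^2$ that equals
one near $\rho=0$. The sines in the first line annihilate ${\cal D}$ in
Eq.~(\ref{eq:harm}) and select one harmonic of ${\cal G}$. At leading power,
and to all orders in $\alpha_s$, Eq.~(\ref{eq:TMD}) then gives
\begin{equation}
\frac{\langle W_{mn}\rangle}{\langle J_0(bQ_T)\rangle}
=\frac{\sum_{a,\ovl a}e_a^2\,G^a_{[m]}(z,b)\,\ovl G{}^a_{[n]}(\ovl z,b)}
{\sum_{a,\ovl a}e_a^2\,D^a_{[0]}(z,b)\,\ovl D{}^a_{[0]}(\ovl z,b)}\,.
\label{eq:Bessel}
\end{equation}
From three loops on, the flavor-singlet part of the form factor replaces the
$e_a$ by effective charges. Apart from this, the ratio does not depend on $Q$,
because TMD evolution multiplies all quark functions by the same function of
$|\bm b|$.

The term of order $b^2$ in $W_{11}$ is $-b^2M_h\ovl M_hW_0/4$. The weight of
Ref.~\cite{MKT} is thus the $b\to0$ limit of this family, which lies outside
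the region $bQ\gg1$. Inside that region the chiral-odd background in $W_{11}$ is
a power correction, and Eq.~(\ref{eq:sub}) removes it at order $\alpha_s$.

Finally, Eq.~(\ref{eq:Delta}) contains no harmonic beyond the second, and
chirality conservation forbids flipping the helicity of a single quark. The
only weights $W_{mn}$ to which leading-twist collinear functions can contribute
are therefore $W_{11}$ and $W_{22}$. The others, such as $W_{12}$, are free of
this background at all $Q_T$ and at every order.

\section{\label{sec:end} Conclusions}

We have included gluon radiation in the azimuthal correlations of
$e^+e^-\to(h_1h_2)(\bar h_1\bar h_2)X$. The $\cos2(\phi_R-\phi_{\ovl R})$
asymmetry, which vanishes in the parton model, is a leading-power effect in
QCD. It measures the product of two IFFs of linearly polarized gluons. Its
first term, of order $\alpha_s^2$, is given by Eqs.~(\ref{eq:main}) and
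(\ref{eq:K12}) for all energy fractions, beam angles and acollinearity cuts.
The part that survives a tight cut is a contact term at $Q_T=0$, which we
derived both from the four-parton amplitudes and from TMD factorization.

For the Artru-Collins asymmetry, Eq.~(\ref{eq:AC}) gives the NLO result with the
thrust, hemisphere and acollinearity cuts kept exactly, as needed for an
extraction of $H_1^\open$ at this order. Its small-$\tau$ limit agrees with
Ref.~\cite{LLSW}, and we have identified a finite difference with
Ref.~\cite{PBR}.

Longitudinal jet handedness remains accessible, but the $Q_T^2$-weighted
asymmetry mixes it with $H_1^\open$ at order $\alpha_sQ^2$. The subtraction of
Eq.~(\ref{eq:sub}) removes this term, and the asymmetries of
Eq.~(\ref{eq:Bessel}) isolate each harmonic of $G_1^\perp$ at leading power.

\end{document}
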